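\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\x}{{\bf x}}
\newcommand{\e}{{\bf e}_1}

\begin{document}
\title{On Complex Similarity Transformations and Collapse in a Class of
Non-local Non-linear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-local non-linear Schr\"odinger equation (NLSE) with interaction
$g\{\psi(\x)\psi^*({\cal P}\x)\}^p\psi(\x)$, introduced by Sinha and Ghosh, is
considered in $d+1$ dimensions. Their parity restriction on similarity
transformations is relaxed by allowing a complex co-ordinate, and the resulting
imaginary Galilean boost is used to prove collapse without integrability. It is
shown that off-centre Gaussian wave-packets collapse for every $d$, every $p$
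and either sign of $g$, with arbitrarily small quasi-power and in arbitrarily
short time. Thus no equation of the class is globally well-posed. Every
localized stationary state of positive frequency is shown to be unstable by
collapse, with an exact law for the collapse time and a sharp bound on its
constants. For attractive interaction in one dimension, the instability is
extended to all $H^1$-bounded solutions with exponentially localized initial
data whose central amplitude does not decay in the mean.
\end{abstract}
\tableofcontents

\section{Introduction}

Non-hermitian systems with ${\cal PT}$ symmetry can have real spectra
\cite{bb}, and they can be realized in optics through balanced gain and loss
\cite{ruter}. Their natural conserved norm is indefinite. In a non-linear theory
the conservation laws therefore do not control the size of the field, and one
has to ask whether a smooth wave-packet can collapse, i.e.\ become unbounded in
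finite time.

For the local NLSE, collapse is detected by the width of the wave-packet
\cite{glassey}. It occurs for an attractive interaction $|\psi|^{2p}\psi$ when
$pd\geq2$, and the ground states are then unstable \cite{bc,weinstein}. For
repulsive interaction, collapse is possible only in the energy-supercritical
range, where it has been established in certain high-dimensional cases
\cite{mrrs}.

Ablowitz and Musslimani \cite{am} found an integrable NLSE whose self-induced
potential is ${\cal PT}$ symmetric. Sinha and Ghosh \cite{sg} extended it to
arbitrary power $p$ and dimension $d$. They constructed solutions by similarity
transformations with an odd transformed co-ordinate, and studied the
Schr\"odinger group and its Noether charges. They also found that the analogue
of the width can change sign, so that the usual collapse argument fails.

The rigorous results obtained since then concern the integrable case $d=p=1$.
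Explicit solitons become singular \cite{am,yang}, and solutions can be continued
past such singularities \cite{rs}. Genoud \cite{genoud} used the one-soliton
formula to show that the zero solution and the bright soliton of the attractive
equation are unstable by collapse. Solutions starting near the soliton
nevertheless survive for a long time \cite{tt}, and weighted data that are small
in $L^1$ give global solutions \cite{zf,takaoka}.

Outside the integrable case, the only proofs of collapse known to us are
inherited from the local NLSE. Even solutions obey the local equation with
coupling $g$, and odd solutions obey it with coupling $(-1)^pg$. This says
nothing about data of mixed parity, and for $g>0$ and even $p$ both sectors are
repulsive. Cole, Aurko and Musslimani \cite{cam} simulated off-centre Gaussians
for $d=2$, $p=1$, $g<0$. Their computations suggested that solutions with small
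quasi-power do not collapse.

In this paper we prove collapse for the whole class. We multiply the initial
field by $e^{\kappa x_1}$, where $x_1$ is the reflected co-ordinate. This
operation, which we call a tilt, does not change the initial self-induced
potential. Our main result (Result A) is that a sufficiently strong tilt makes
any isotropic Gaussian collapse, for all $d$, $p$ and $g\neq0$. In particular,
small quasi-power does not prevent collapse. We then show that an arbitrarily
weak tilt destroys every stationary state of positive frequency, whether or not
it is a ground state or has any symmetry (Result B). Finally, for $d=1$ and
$g<0$, we extend the instability to time-dependent solutions that fail to
disperse (Result C). To our knowledge, Results A and C are new even in the
integrable case.

Several ingredients are known. For $d=p=1$, imaginary translations and boosts
appear in Refs.~\cite{amo,zld}, and the passage to a local equation on the
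imaginary axis appears in Ref.~\cite{yy}. The gain of analyticity from
exponential decay goes back to Hayashi and Saitoh \cite{hs}. Blow-up along the
imaginary axis was used to bound the analyticity strip of a stationary
one-dimensional problem in Ref.~\cite{ckl}. Other classical tools are credited
where they are used.

\section{Exact solutions of non-local NLSE}

Write $\x=(x_1,\x')$, ${\cal P}\x=(-x_1,\x')$ and $f^\#(\x)=f^*({\cal P}\x)$,
and let $\e$ be the unit vector along $x_1$. The equation of Ref.~\cite{sg} is
\be
i\psi_t=-\tfrac12\nabla^2\psi+g\rho^p\psi,\qquad \rho=\psi\psi^\#,
\label{nlse}
\ee
where $g\neq0$ is real and $p\geq1$ is an integer. The quasi-power is
$N=\int\rho\,d^d\x$. Eq.~(\ref{nlse}) is the reduction $u=\psi$, $v=\psi^\#$ of
the system
\be
iu_t=-\tfrac12\nabla^2u+g(uv)^pu,\qquad
-iv_t=-\tfrac12\nabla^2v+g(uv)^pv .
\label{sys}
\ee
We take initial data in $H^\infty=\bigcap_sH^s(\mathbb R^d)$. Each datum has a
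unique solution on a maximal interval $[0,T)$, and we call $T$ its life-span. If
$T<\infty$, the supremum norm is unbounded as $t\to T$ and we say that the
solution collapses. These facts are recalled in Appendix-A.

Suppose that $f$ is holomorphic in $z=x_1$ on a horizontal strip containing the
real axis. Then so is $f^\#$, and
\be
f^\#(z,\x')=\left[f(-z^*,\x')\right]^* .
\label{sharp}
\ee
A substitution $x_1\to X(x_1,t)$ therefore commutes with $\#$ whenever
\be
X^*(-x_1,t)=-X(x_1,t).
\label{pt}
\ee
For real $X$ this is the oddness condition of Ref.~\cite{sg}. For complex $X$ it
also allows an even imaginary part, and in particular a time-dependent imaginary
shift.

Let $\Omega(t)$ be real, and let $\lambda(t)>0$ and $Y(t)$ be real solutions of
$\ddot f+\Omega f=0$. Let $\Psi$ be a solution of eq.~(\ref{nlse}) that is
holomorphic in its first co-ordinate, and put
\be
\psi=\lambda^{-d/2}
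e^{\frac i2\lambda\dot\lambda\,{\bf X}\cdot{\bf X}+\dot Y(x_1+\frac i2Y)}
\Psi({\bf X},\tau),\qquad
{\bf X}=\frac{\x+iY\e}{\lambda},\qquad \tau=\int_0^t\frac{dt'}{\lambda^2}.
\label{sim}
\ee
We find that, as long as ${\bf X}$ stays in the strip of holomorphy,
\be
i\psi_t=-\tfrac12\nabla^2\psi+\tfrac12\Omega\,\x\cdot\x\,\psi
+g\lambda^{pd-2}(\psi\psi^\#)^p\psi .
\label{trap}
\ee
For $Y=0$ this is the usual lens transformation \cite{niederer}. To include $Y$,
replace the pair $(\psi,\psi^\#)$ in eq.~(\ref{trap}) by
\be
\left(e^{i\chi}\psi(\x-c\e,t),\ e^{-i\chi}\psi^\#(\x-c\e,t)\right),\qquad
\chi=\dot c\,(x_1-c/2).
\label{shift}
\ee
The only term left over is proportional to $(\ddot c+\Omega c)(x_1-c/2)$. The
calculation uses only the chain rule, so it is valid for $c=-iY$. For this
choice eq.~(\ref{sharp}) shows that the second member of (\ref{shift}) is again
the $\#$-image of the first, which proves the claim.

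As an example, take $d=1$, $g<0$ and the bright soliton of Ref.~\cite{sg},
\be
\Psi=\Phi_0e^{i\omega\tau}{\rm sech}^{1/p}(AX),\qquad
A=p\sqrt{2\omega},\qquad \Phi_0^{2p}=\frac{(p+1)\omega}{|g|}.
\label{sol}
\ee
It is holomorphic for $|{\rm Im}\,X|<\pi/2A$. Choose $Y(0)=0$ and let
$\kappa=\lambda\dot Y-\dot\lambda Y$ be the constant Wronskian, so that
$Y/\lambda=\kappa\tau$. The solution (\ref{sim}) is exponentially localized for
$|\kappa|<\sqrt{2\omega}$, and
$|\psi(0,t)|=\Phi_0\lambda^{-1/2}\cos^{-1/p}(A\kappa\tau)$. It collapses when
$|\kappa|\tau$ reaches $\pi/2A$. For $\Omega=0$ and $\lambda=1$ it reads
\be
\psi=\Phi_0\,e^{\kappa x+i(\omega+\kappa^2/2)t}\,
{\rm sech}^{1/p}\left[A(x+i\kappa t)\right],\qquad T=\frac{\pi}{2A|\kappa|}.
\label{tsol}
\ee
The case $p=1$ is the singular soliton of Ref.~\cite{am}. The collapse occurs
because a complex singularity is carried to the real axis. In the following
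sections we prove that analyticity must break down in the same way when no
formula for the solution is available.

\section{Schr\"odinger invariance and life-span}

Real translations and boosts along $\e$ are symmetries of the system
(\ref{sys}), in which $u$ and $v$ are independent. They do not preserve the
reduction $v=u^\#$. For example, a shift by $c\e$ changes it to
$v(\x)=u^\#(\x-2c\e)$. It is their imaginary counterparts that act on
eq.~(\ref{nlse}).

This accounts for the non-real charges found in Ref.~\cite{sg}. The current
${\bf J}=(v\nabla u-u\nabla v)/2i$ obeys $J_1^\#=-J_1$ and $J_j^\#=J_j$ for
$j>1$, while $\rho^\#=\rho$ and $x_1^\#=-x_1$. Since $\int f^\#=(\int f)^*$,
the components $P_1$, $B_1$, $L_{1j}$ of momentum, boost and angular momentum
are purely imaginary, and the other components are real. Multiplication of the
former by $i$ gives a real form of the Schr\"odinger algebra in which $so(d)$ is
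replaced by $so(d-1,1)$.

We now study the imaginary boost for general data. Let $K$ be an open interval
containing $0$ such that $e^{\kappa x_1}\psi_0\in H^\infty$ for all
$\kappa\in K$. Denote by $\psi^\kappa$ the solution of eq.~(\ref{nlse}) with
\be
\psi^\kappa(\x,0)=e^{\kappa x_1}\psi_0(\x),
\ee
and by $T(\kappa)$ its life-span. We write $\psi$ for the untilted solution. The
following two properties hold.

\begin{description}
\item[(L1)] {\it If $\kappa_1\leq\kappa\leq\kappa_2$ belong to $K$, then
$T(\kappa)\geq\min\{T(\kappa_1),T(\kappa_2)\}$.}
\item[(L2)] {\it For $0<t<T(0)$, the set $K_t=\{\kappa\in K:T(\kappa)>t\}$ is an
open interval. The field $\psi(\cdot,t)$ extends holomorphically in $z=x_1$ to
the strip ${\rm Im}\,z\in tK_t$, and}
\be
\psi^\kappa(\x,t)=e^{\kappa x_1+i\kappa^2t/2}\,\psi(x_1+i\kappa t,\x',t),
\qquad\kappa\in K_t .
\label{boost}
\ee
\end{description}

To prove them, let $(u^\zeta,v^\zeta)$ solve the system (\ref{sys}) with data
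$(e^{\zeta x_1}\psi_0,e^{-\zeta x_1}\psi_0^\#)$, where ${\rm Re}\,\zeta\in K$.
These data are holomorphic in $\zeta$ with values in every $H^s\times H^s$. By
Appendix-A, the solution at time $t$ is holomorphic in $\zeta$ wherever the
life-span exceeds $t$. For real $b$, Galilean invariance of (\ref{sys}) and
uniqueness give
\be
u^{\zeta+ib}(\x,t)=e^{ibx_1-ib^2t/2}\,u^\zeta(\x-bt\e,t),
\label{gal}
\ee
and the same relation with the opposite phase for $v$. Hence the life-span and
the supremum norms depend only on ${\rm Re}\,\zeta$.

The function $T$ is lower semi-continuous, so it attains its minimum $t_*$ on
$[\kappa_1,\kappa_2]$. Suppose that $t_*<\min\{T(\kappa_1),T(\kappa_2)\}$. Then
the solutions with ${\rm Re}\,\zeta=\kappa_1$ or $\kappa_2$ are bounded on
$[0,t_*]$ by a constant $B$. For fixed $\x$ and $t<t_*$, the function
$u^\zeta(\x,t)$ is holomorphic and bounded on
$\kappa_1\leq{\rm Re}\,\zeta\leq\kappa_2$. By the three-lines theorem it is
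bounded there by $B$. The solution with life-span $t_*$ thus remains bounded up
to $t_*$, which is impossible. This proves (L1), and shows that $K_t$ is an open
interval.

For (L2), define
\be
u(z,\x',t)=e^{-i\zeta^2t/2}\,u^\zeta(0,\x',t),\qquad \zeta=\frac{z}{it}.
\label{ext}
\ee
This function is holomorphic for ${\rm Im}\,z\in tK_t$. If $z=x_1+i\kappa t$,
then $\zeta=\kappa+ib$ with $b=-x_1/t$, and eq.~(\ref{gal}) gives
$u(z,\x',t)=e^{-\kappa x_1-i\kappa^2t/2}\psi^\kappa(\x,t)$. The case $\kappa=0$
shows that $u$ extends $\psi$, and the general case is eq.~(\ref{boost}).

It also follows from eq.~(\ref{ext}) that the extension is smooth in $(z,t)$
with values in $H^\infty(\mathbb R^{d-1})$. By the identity theorem, $u$ and
$v=u^\#$ satisfy the system (\ref{sys}) throughout the strip.

\section{Collapse of Gaussian wave-packets}

\noindent{\bf Result A.} {\it Let $d\geq1$, $p\geq1$ and $g\neq0$ be arbitrary.
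Let
\be
\psi_0(\x)=q(\x)\,e^{-a\,\x\cdot\x},\qquad {\rm Re}\,a>0,
\ee
where $q$ is a non-zero polynomial, assumed to be a polynomial in $\x\cdot\x$ if
$d\geq2$. Then
\be
\lim_{\kappa\to\infty}\min\{T(\kappa),T(-\kappa)\}=0 .
\label{main}
\ee
If $q$ is even in $x_1$, then $T(\kappa)\to0$ as $|\kappa|\to\infty$.}
\medskip

The last statement follows from (\ref{main}), since reflection gives
$T(\kappa)=T(-\kappa)$ for even data. By (L1), the minimum in (\ref{main}) is
non-increasing for $\kappa\geq0$. If the result were false, there would be a
$t_0>0$ with $T(\kappa)>2t_0$ for all real $\kappa$. By (L2), the restrictions to
the axis $\x'=0$,
\[
u(z,t)=\psi(z,{\bf 0},t),\qquad v(z,t)=\psi^\#(z,{\bf 0},t),
\]
would then be entire in $z$ and jointly continuous for $0<t\leq2t_0$. We derive
a contradiction in four steps.

\begin{description}
\item[1) Analyticity in time:]
We use the symmetry parameters as complex variables, as in Ref.~\cite{angenent}.
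Solve the system (\ref{sys}) with data
\[
\lambda^{1/p}\left(\psi_0,\psi_0^\#\right)(\lambda\x+c\e).
\]
Both components are polynomials times Gaussians. The data are therefore
holomorphic in $(\lambda,c)$ near $(1,0)\in\mathbb C^2$, with values in
$H^s\times H^s$. By Appendix-A, the value of the solution at $\x=0$, $t=t_0$ is
holomorphic near $(1,0)$. For real $(\lambda,c)$, scale and translation
invariance of (\ref{sys}) identify this value with
$\lambda^{1/p}(u,v)(c,\lambda^2t_0)$.

Thus $u$ and $v$ extend holomorphically in both variables to a neighbourhood of
a set $|z|\leq r$, $|t-t_0|\leq2\delta$, with $r>0$ and $0<2\delta<t_0$. For
real $t$ the extensions agree with the entire functions above, since they agree
for real $z$.

\item[2) Continuation to all $z$:]
This is the classical argument for separately analytic functions \cite{siciak}.
Write $u=\sum_na_n(t)z^n$ and fix $R>r$. Cauchy's inequalities give a constant
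$C_R$ such that $|a_n|\leq C_Rr^{-n}$ on the disc $|t-t_0|\leq2\delta$ and
$|a_n|\leq C_RR^{-n}$ on its real diameter.

In each half-disc, the harmonic measure of the diameter is at least some
$\theta>0$ at all points with $|t-t_0|\leq3\delta/2$. Since $\log|a_n|$ is
subharmonic, we obtain
\[
|a_n(t)|\leq C_R\,r^{-n}(r/R)^{n\theta},\qquad |t-t_0|\leq3\delta/2 .
\]
Here $R$ is arbitrary and $\theta$ does not depend on it. Hence $u$, and
likewise $v$, is holomorphic on $\mathbb C\times\{|t-t_0|<3\delta/2\}$.

\item[3) An identity for the density:]
For $d\geq2$ the untilted solution is radial by uniqueness, so $u$ and $v$ are
even in $z$. In every dimension they satisfy (\ref{sys}) with
$\nabla^2=\partial_z^2+(d-1)z^{-1}\partial_z$, first for real and hence for
complex $(z,t)$. Put
\[
\rho=uv,\qquad J=\frac{vu_z-uv_z}{2i},\qquad \sigma=(d-1)\frac{\rho_z}{z}.
\]
The continuity equation is $\rho_t+J_z+(d-1)J/z=0$. For $d\geq2$ we also have
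$J(0,t)=\rho_z(0,t)=0$. It follows that
\be
J=J(0,t)-z\int_0^1\eta^{d-1}\rho_t(\eta z,t)\,d\eta,\qquad
\sigma=(d-1)\int_0^1\rho_{zz}(\eta z,t)\,d\eta .
\label{js}
\ee
Near a point where $\rho\neq0$, write $u=\sqrt\rho\,e^{iS}$ and
$v=\sqrt\rho\,e^{-iS}$, so that $S_z=J/\rho$. Dividing the two equations
(\ref{sys}) by $u$ and $v$, respectively, and adding them gives
\[
S_t+\frac12S_z^2+g\rho^p=\frac{\rho_{zz}+\sigma}{4\rho}
-\frac{\rho_z^2}{8\rho^2}.
\]
We differentiate in $z$ and multiply by $\rho^3$:
\begin{align}
\frac{gp}{p+3}\left(\rho^{p+3}\right)_z={}&
\rho\rho_tJ-\rho^2J_t+\rho_zJ^2-\rho JJ_z\nonumber\\
&+\tfrac14\left(\rho^2\rho_{zzz}-2\rho\rho_z\rho_{zz}+\rho_z^3
+\rho^2\sigma_z-\rho\rho_z\sigma\right).
\label{key}
\end{align}
Both sides are holomorphic, so this identity holds everywhere. It is trivially
true if $\rho\equiv0$. In view of eq.~(\ref{js}), its right side has degree at
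most three in $\rho$, whereas its left side has degree $p+3$.

\item[4) Growth of the density:]
A single term of highest degree restricts the growth of an entire solution, as
in Clunie's lemma \cite{clunie}. We give a direct argument in two variables. For
$R\geq1$ and $\frac12\leq\alpha\leq1$, let
\[
M(\alpha)=1+\max\{|\rho(z,t)|:\ |z|\leq\alpha R,\ |t-t_0|\leq\alpha\delta\}.
\]
Take $\alpha<\alpha'\leq1$ and $h=\alpha'-\alpha$. The constants $C$ below do
not depend on $R$, $\alpha$ or $\alpha'$.

On the set defining $M(\alpha)$, Cauchy's inequalities bound the derivatives of
$\rho$ of order at most three by $Ch^{-3}M(\alpha')$. By eq.~(\ref{js}), every
factor on the right side of (\ref{key}) is then bounded by $CRh^{-3}M(\alpha')$.
The values $\rho(0,t)$ are bounded independently of $R$. Integration of
(\ref{key}) from $0$ to $z$ therefore yields
\be
M(\alpha)^{p+3}\leq CR^4h^{-9}M(\alpha')^3 .
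\ee
With $\alpha_n=1-2^{-n-1}$ and $\nu=3/(p+3)<1$, this becomes
\[
\log M(\alpha_n)\leq\frac{4\log R}{p+3}+C(n+1)+\nu\log M(\alpha_{n+1}).
\]
We multiply by $\nu^n$ and sum over $n\geq0$. The remainder
$\nu^n\log M(\alpha_n)$ tends to zero, since $M(\alpha_n)\leq M(1)<\infty$. The
outcome is $M(\frac12)\leq CR^{4/p}$.

By Liouville's theorem, $\rho(\cdot,t_0)$ is a polynomial. It tends to zero along
the real axis, so it vanishes identically. One of the entire functions
$u(\cdot,t_0)$ and $v(\cdot,t_0)$ is then zero, and so is the other because
$v=u^\#$. Thus $\psi(\cdot,t_0)=0$, where radial symmetry is used if $d\geq2$.
Uniqueness backward in time gives $\psi_0=0$. This contradiction proves
Result A.
\end{description}

The simplest example is $q=\epsilon>0$, $a>0$. With $L=\kappa/2a$, the tilted
datum is an off-centre Gaussian:
\be
\psi^\kappa(\x,0)=\epsilon\,e^{aL^2}e^{-a|\x-L\e|^2},\qquad
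\rho(\x,0)=\epsilon^2e^{-2a|\x|^2},\qquad
N=\epsilon^2\left(\frac{\pi}{2a}\right)^{d/2}.
\label{gauss}
\ee
It collapses for every $\epsilon$ once $|L|$ is large enough. We add three
comments.

(i) The sign of $g$ was never used. In particular, collapse occurs for the
repulsive quintic equation on the line, all of whose even and odd solutions are
global.

(ii) For $d=2$, the data (\ref{gauss}) belong to the family simulated in
Ref.~\cite{cam}. There is thus no positive quasi-power threshold for collapse
within that family. This does not conflict with simulations at moderate
amplitude, since the peak $\epsilon e^{aL^2}$ is large.

(iii) The solutions $\psi^\kappa$ are even in $\x'$. Result A therefore holds
also when ${\cal P}$ is replaced by the full inversion $\x\to-\x$.

\section{Dynamics of moments}

The pseudo-width $I_1=\frac12\int\x\cdot\x\,\rho\,d^d\x$ of Ref.~\cite{sg} can be
computed exactly for the solution (\ref{tsol}). We shift the contour of
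integration and use
$\int e^{kx}{\rm sech}^{2/p}x\,dx\propto
\Gamma(\frac1p+\frac k2)\Gamma(\frac1p-\frac k2)$. This gives
\be
I_1(t)=\frac{N}{2A^2}\left[\frac12\sum_{n=0}^\infty\frac{1}{(n+1/p)^2}
-\frac{\pi^2}{4}\frac{t^2}{T^2}\right].
\ee
The first term in the bracket increases with $p$ and equals $\pi^2/4$ for $p=2$.
At the collapse time, $I_1$ is therefore negative for $p=1$, zero for $p=2$ and
positive for $p\geq3$. Its zeros do not locate the collapse in general.

Positive moments are available on the imaginary axis. Indeed, eq.~(\ref{sharp})
gives $\rho(iy,\x',t)=|\psi(iy,\x',t)|^2$. We use such moments, with $y$ as the
evolution variable, to treat arbitrarily weak tilts. Note that
$e^{\kappa x_1}\psi_0-\psi_0=O(\kappa)$ in every $H^s$ as $\kappa\to0$.

\subsection{Stationary states}

Let $e^{i\omega t}\phi(\x)$ solve eq.~(\ref{nlse}), with $\omega>0$ and
$0\neq\phi\in H^\infty$. No symmetry or reality of $\phi$ is assumed. Examples
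include the radial ground and excited states of the local NLSE, which exist for
$g<0$ and $p(d-2)<2$ (excited states require $d\geq2$). By Appendix-B we may
take $\psi_0=\phi$ and $K=(-\sqrt{2\omega},\sqrt{2\omega})$.
\medskip

\noindent{\bf Result B.} {\it There are numbers $y_\pm>0$, depending only on
$\phi$, such that
\be
T(\pm\kappa)=\frac{y_\pm}{\kappa}\quad\text{for all }0<\kappa<\sqrt{2\omega},
\qquad y_++y_-\leq\frac{\pi}{p\sqrt{2\omega}} .
\label{life}
\ee
Every such stationary state is therefore unstable by collapse. The bound is
attained by the soliton (\ref{sol}) for every $p$.}
\medskip

Fix $0<\kappa<\sqrt{2\omega}$. By (L2), $\phi$ is holomorphic for
$-\kappa T(-\kappa)<{\rm Im}\,z<\kappa T(\kappa)$. For $y$ in this interval, the
function $U(y,\x')=\phi(iy,\x')$ satisfies a local Klein--Gordon equation,
\be
U_{yy}=\nabla'^2U-2\omega U-2g|U|^{2p}U .
\label{kg}
\ee
Its energy
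\be
E=\|U_y\|^2+\|\nabla'U\|^2+2\omega\|U\|^2
+\frac{2g}{p+1}\int|U|^{2p+2}d\x'
\ee
is independent of $y$. Here $\|\cdot\|$ is the $L^2$ norm in $\x'$. For $d=1$
the transverse integrals and gradients are omitted.

We first show that $E=0$. For real $x_1$, consider
\[
\int\left[-\partial_1\phi\,\partial_1\phi^\#+\nabla'\phi\cdot\nabla'\phi^\#
+2\omega\rho+\frac{2g}{p+1}\rho^{p+1}\right]d\x' .
\]
The stationary equations for $\phi$ and $\phi^\#$ show that its $x_1$-derivative
vanishes. It is also integrable in $x_1$, so it is zero. At $x_1=0$ we have
$\phi^\#=\phi^*$ and $\partial_1\phi^\#=-(\partial_1\phi)^*$, and the expression
equals $E$.

Next, the moment $F(y)=\|U\|^2$ never vanishes. If $F(y_0)=0$, then $E=0$ forces
$U_y(y_0)=0$. Eq.~(\ref{kg}) then makes all $y$-derivatives of $U$ vanish at
$y_0$, and analyticity gives $\phi=0$.

We now apply the concavity method of Levine \cite{levine}. Using eq.~(\ref{kg})
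and eliminating the interaction term through $E=0$, we obtain
\be
F''=(2p+4)\|U_y\|^2+2p\|\nabla'U\|^2+4p\omega F .
\ee
Since $F'^2\leq4F\|U_y\|^2$, it follows that
$FF''\geq(1+\frac p2)F'^2+4p\omega F^2$. The positive function $G=F^{-p/2}$
therefore satisfies
\be
G''+A^2G\leq0,\qquad A=p\sqrt{2\omega}.
\ee
If its domain contained an interval $[y_0,y_0+\pi/A]$, we would have
\[
0\geq\int_{y_0}^{y_0+\pi/A}(G''+A^2G)\sin A(y-y_0)\,dy
=A\left[G(y_0)+G(y_0+\pi/A)\right]>0 .
\]
Hence $\kappa T(\kappa)+\kappa T(-\kappa)\leq\pi/A$.

It remains to show that $\kappa T(\kappa)$ does not depend on $\kappa$. Let
$0<y_1<\kappa T(\kappa)$, and put $\phi_y(\x)=\phi(x_1+iy,\x')$ for
$0\leq y\leq y_1$. By eq.~(\ref{boost}), $|\phi_y|\leq Ce^{\kappa|\x|}$ and
\[
\nabla^2\phi_y=2(\omega+W_y)\phi_y,\qquad
W_y=g\left[\psi^\kappa(\psi^\kappa)^\#\right]^p\Big|_{t=y/\kappa}.
\]
The functions $W_y$ form a compact subset of every $H^s$. Appendix-B then shows
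that $\phi_y$ and its derivatives are $O(e^{-k|\x|})$ for every
$k<\sqrt{2\omega}$, uniformly in $y$. Thus, for any $0<\kappa'<\sqrt{2\omega}$,
the function
\[
e^{\kappa'x_1+i(\omega+\kappa'^2/2)t}\,\phi(x_1+i\kappa't,\x')
\]
is continuous in $H^\infty$ for $0\leq t\leq y_1/\kappa'$. It solves
eq.~(\ref{nlse}) by Sec.~2. This gives $\kappa'T(\kappa')\geq\kappa T(\kappa)$,
and equality follows on exchanging $\kappa$ and $\kappa'$. Negative tilts are
treated in the same way, which proves (\ref{life}). Eq.~(\ref{tsol}) shows that
the bound is attained.

\subsection{Non-dispersing solutions}

\noindent{\bf Result C.} {\it Let $d=1$ and $g<0$. Let $\psi$ be a global
solution, bounded in $H^1$, with $e^{\kappa x}\psi_0\in H^\infty$ for
$|\kappa|<\kappa_0$. Then either
\be
\frac1\ell\int_\ell^{2\ell}|\psi(0,t)|^{p+2}dt=O(\ell^{-1/2})
\quad\text{as }\ell\to\infty,
\label{decay}
\ee
or, for every $0<\kappa<\kappa_0$, at least one of $\psi^\kappa$ and
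$\psi^{-\kappa}$ collapses.}
\medskip

We prove a finite-time inequality by the test-function method \cite{mp}. Let
$\mu=\sup_t\|\psi\|_{L^2}\|\psi_x\|_{L^2}$. Suppose that
\be
R\geq1,\qquad t_c\geq R^2+R/\kappa,\qquad T(\pm\kappa)>t_c+R^2 .
\label{window}
\ee
We claim that, with $C$ depending only on $p$ and $g$,
\be
\frac1{R^2}\int_{|t-t_c|\leq R^2/2}|\psi(0,t)|^{p+2}dt\leq\frac{C(1+\mu)}{R}.
\label{bound}
\ee
By (L1) and (L2), $U(y,t)=\psi(iy,t)$ is smooth on the rectangle $|y|\leq R$,
$|t-t_c|\leq R^2$. The system (\ref{sys}) has the local conservation law
\be
J_t+\Pi_z=0,\qquad
\Pi=u_zv_z-\tfrac14\rho_{zz}+\frac{gp}{p+1}\rho^{p+1}.
\label{mom}
\ee
On the imaginary axis we have $J=-ij$ and $\Pi=\frac14n_{yy}-{\cal E}$, where
\[
n=|U|^2,\qquad j={\rm Im}(U^*U_y),\qquad
{\cal E}=|U_y|^2+\frac{|g|p}{p+1}n^{p+1}.
\]
The assumption $g<0$ makes both terms of ${\cal E}$ non-negative. Integrating
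(\ref{mom}) from $+\infty$ to $0$ along the real axis, and then from $0$ to $iy$,
we find
\be
{\cal E}-\tfrac14n_{yy}=\partial_t\left[\int_0^yj\,dy'-\int_0^\infty J\,dx\right].
\label{flux}
\ee
The last integral is bounded in modulus by $\mu$.

Let $w=(1-y^2/R^2)(1-(t-t_c)^2/R^4)$, and let $\langle\cdot\rangle$ denote the
average over the rectangle. We multiply (\ref{flux}) by $w^4$ and integrate by
parts. There are no boundary terms. Since $w$ decreases with $|y|$, it can be
moved inside the integral of $|j|$ in an upper bound. Thus
\be
\langle w^4{\cal E}\rangle\leq\frac{C}{R^2}\langle w^2n\rangle
+\frac CR\langle w^3|U||U_y|\rangle+\frac{C\mu}{R^2}.
\ee
For any $\varepsilon>0$, Young's inequality and $w^{2p+2}\leq w^4$ give
\[
\frac{w^3|U||U_y|}{R}\leq\varepsilon w^4|U_y|^2+\frac{C_\varepsilon w^2n}{R^2},
\qquad
\frac{w^2n}{R^2}\leq\varepsilon w^4n^{p+1}+C_\varepsilon R^{-2-2/p}.
\]
Applying these in turn and absorbing the small terms, we obtain
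$\langle w^4{\cal E}\rangle\leq C(1+\mu)R^{-2}$.

Finally, $|U|^{p+2}\leq R|U|^{2p+2}+R^{-1}$ for $R\geq1$, so that
\[
|U(0,t)|^{p+2}\leq\int_{-R/2}^{R/2}
\left[\frac{|U|^{p+2}}{R}+(p+2)|U|^{p+1}|U_y|\right]dy
\leq\frac1R+C\int_{-R/2}^{R/2}{\cal E}\,dy .
\]
We average over $|t-t_c|\leq R^2/2$. Since $w\geq9/16$ on this smaller
rectangle, eq.~(\ref{bound}) follows.

If both $\psi^\kappa$ and $\psi^{-\kappa}$ are global, then (\ref{window}) holds
with $R^2=\ell$ and $t_c=3\ell/2$ for all large $\ell$. Eq.~(\ref{bound}) then
reduces to (\ref{decay}), which proves Result C.

The inequality also bounds the collapse time. Suppose that $|\psi(0,t)|$ is
periodic or almost periodic and not identically zero, as for a breather centred
at the origin. Then (\ref{bound}) fails for some fixed $R$ and all $t_c$. Hence
$\min\{T(\kappa),T(-\kappa)\}\leq2R^2+R/\kappa$.

\section{Summary \& Discussions}

We have extended the similarity transformations of Ref.~\cite{sg} to complex
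co-ordinates obeying eq.~(\ref{pt}), and identified the boost that acts on the
non-local NLSE as an imaginary one. This boost converts a loss of analyticity
into collapse on the real axis. In this way we have shown that every equation of
the class has collapsing Gaussian solutions of arbitrarily small quasi-power. We
have also shown that every localized stationary state of positive frequency
collapses under a tilt $\kappa$ at a time exactly proportional to $1/|\kappa|$.
In the attractive one-dimensional case, the instability extends to bounded
solutions whose central amplitude persists.

Some questions are not answered here. Result A gives neither the profile of the
singularity nor the rate at which $T(\kappa)$ decreases, and for $d\geq2$ it
needs a radial untilted datum. Result C relies on the positivity of ${\cal E}$,
and we have not extended it to $g>0$ or to $d\geq2$. We have also not shown that
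the collapsing data form an open set.

\section{Appendix-A: The initial value problem}

We recall the standard local theory (see, e.g., Ref.~\cite{tao}) in the form
used above. Let ${\bf u}=(u,v)$ and let $s>d/2$ be an integer. The space $H^s$
is an algebra, the free evolutions are unitary on it, and the non-linearity of
(\ref{sys}) is a polynomial in $u$ and $v$ without complex conjugation.

The Duhamel map is therefore a contraction, in either direction of time, on an
interval depending only on $\|{\bf u}(0)\|_{H^s}$. This gives existence and
uniqueness. Uniqueness shows that the reduction $v=u^\#$ is preserved. The
Picard iterates are continuous polynomials in the data and converge uniformly on
balls, so the local solution is holomorphic in the data.

A compact interval $[0,t_1]$ within the life-span is covered by finitely many
such steps. Hence the data with life-span greater than $t_1$ form an open set, on
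which the solution map into $C([0,t_1];H^s\times H^s)$ is holomorphic. In
particular, the life-span is lower semi-continuous.

The product estimate in $H^s$ and Gronwall's inequality give
\[
\|{\bf u}(t)\|_{H^s}\leq\|{\bf u}(0)\|_{H^s}
\exp\left(C_s\int_0^t\|{\bf u}(t')\|_{L^\infty}^{2p}\,dt'\right).
\]
The life-span is thus independent of $s$, and it can be finite only if the
supremum norm is unbounded. For data in $H^\infty$, the equation shows that the
solution is smooth in $t$ with values in every $H^s$.

\section{Appendix-B: Decay of stationary states}

Let $f$ be a smooth solution of $\nabla^2f=2(\omega+W)f$ with $\omega>0$. Assume
that the complex function $W$ tends to zero at infinity and is bounded together
with all its derivatives. Assume also that $|f|\leq Ce^{k_0r}$, where $r=|\x|$
and $0\leq k_0<\sqrt{2\omega}$. We show that $f$ and its derivatives are
$O(e^{-kr})$ for every $k<\sqrt{2\omega}$.

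It is enough to take $k>k_0$. Choose $k_1\in(k_0,k)$, and then $r_0$ such that
\[
2\omega-2|W|\geq k^2,\qquad k_1^2+(d-1)k_1/r\leq k^2\qquad\text{for }r\geq r_0.
\]
In this region $\nabla^2|f|\geq k^2|f|$ wherever $f\neq0$. The function
$b=C_1e^{-kr}+\varepsilon e^{k_1r}$ satisfies $\nabla^2b\leq k^2b$ there. For a
suitable $C_1$ and every $\varepsilon>0$, it exceeds $|f|$ at $r=r_0$ and near
infinity. The difference $|f|-b$ cannot have a positive interior maximum, so
$|f|\leq b$. Letting $\varepsilon\to0$ gives the bound on $f$, and interior
elliptic estimates give the bounds on its derivatives. The constants are uniform
over any family for which the assumptions hold uniformly.

\end{document}
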